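# Semiparametric Efficiency of Tuning-Free Least Squares in the Convex Single Index Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study least squares estimation of the index in a single index model with a convex link. Kuchibhotla, Patra and Sen proved efficiency when the link is fitted under a fixed Lipschitz bound, and left open the estimator that imposes convexity alone. We show that this estimator is $\sqrt n$-consistent for every Lipschitz convex link. For strictly convex links, and under a further condition for links with affine pieces, it is asymptotically normal, and efficient if the errors are homoscedastic. The link need not be smooth, and the errors need only a bounded conditional variance. Removing the bound requires one moment condition on the design, and we show that its critical exponent is 2. The condition holds in almost every direction for designs with a positive Lipschitz density on a convex body.

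## 1 Introduction

Let $(X_i,Y_i)$, $1\le i\le n$, be independent copies of a pair $(X,Y)\in\mathbb R^d\times\mathbb R$, $d\ge2$, satisfying
$$Y=m_0(\theta_0^\top X)+\epsilon,\qquad E(\epsilon\mid X)=0 .$$
The link $m_0$ is an unknown convex function, and $\theta_0$ lies in $\Theta=\{\theta:|\theta|=1,\ \theta_1\ge0\}$. One attraction of convexity is that it can take the place of a smoothing parameter. For $0<L\le\infty$, let $\mathcal M_L$ be the class of $L$-Lipschitz convex functions on $\mathbb R$, so that $\mathcal M_\infty$ contains all convex functions. Put
$$S(m,\theta)=\sum_{i=1}^n\{Y_i-m(\theta^\top X_i)\}^2,\qquad Q_L(\theta)=\min_{m\in\mathcal M_L}S(m,\theta).$$

Kuchibhotla, Patra and Sen [12, Theorem 4.1] proved that, for fixed finite $L$, the minimizer of $Q_L$ is asymptotically normal, and efficient under homoscedastic errors. They assume a strongly convex link with a Hölder derivative and five error moments, which they remark can be lowered to four. They leave two questions open: the theory for $L=\infty$ (their Section S.14), and the behavior of the index estimator when $m_0$ is piecewise affine (their Section 7).

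We obtain the following results.

1. The index estimator is $\sqrt n$-consistent for every Lipschitz convex link, with two error moments. The bound $L$ may be infinite or depend on the data (Theorem 3.1).
2. It has the efficient normal limit for every strictly convex link. Affine pieces are allowed if $E(X\mid\theta_0^\top X)$ is affine on them (Theorem 4.1).
3. For $L=\infty$ these conclusions hold if a certain geometric ratio has a moment of order above 2. No order below 2 suffices, even for $\sqrt n$-consistency (Theorem 4.3).

### 1.1 Least squares and shape constraints

For the unbounded estimator, the earlier theory we know of stops at consistency [4]. The obstacle is that a convex fit is inconsistent at the ends of the design and has unbounded slopes there [7]. For monotone links, least squares has rate at least $n^{1/3}$ [1], and $\sqrt n$ rates are known for modified criteria [2]. Asymptotic normality in a partly linear monotone model is proved in [10]. Heavy-tailed heteroscedastic errors are treated in [11].

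The proof in [12] verifies an approximate score equation that contains the derivative of the fitted link. We instead compare values of the criterion with those of a partially linear problem, and control the steep ends of the fit separately. Several ingredients have precedents. Perturbing a convex fit at its knots follows [8, 7]. Lemma S.2 uses the piecewise affine approximation behind the risk bounds of [9, 3]. Step 2 of Lemma S.5 is a local, random-design relative of Marshall's lemma for convex estimators [6, 5].

### 1.2 Organization

Section 2 defines the estimator. Section 3 gives the assumptions and rates, Section 4 the limit law, and Section 5 the remaining questions. The proofs are in Sections S.1–S.6.

## 2 Notation and Estimation

### 2.1 Preliminaries

Throughout, $\theta_{0,1}>0$ and $m_0\in\mathcal M_{L_0}$ with $L_0<\infty$. Derivatives are right derivatives. Fix a constant $\bar L\in[L_0,\infty]$, and let $\hat L$ be any random variable with values in $[L_0,\bar L]$. Our estimator is any $\hat\theta\in\Theta$ with
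$$Q_{\hat L}(\hat\theta)\le\inf_{\theta\in\Theta}Q_{\hat L}(\theta)+o_p(1),$$
and $\hat m$ is the corresponding link. The tuning-free estimator is the case $\hat L\equiv\infty$.

Write $U=\theta_0^\top X$, let $\mu$ be its law, and define
$$h(u)=E(X\mid U=u),\quad g=m_0'h,\quad V=m_0'(U)X,\quad Z=V-g(U),$$
$$\mathcal I=E(ZZ^\top),\qquad \Sigma=E(\epsilon^2ZZ^\top).$$
Note that $\theta_0^\top Z=0$. The Moore–Penrose inverse of $\mathcal I$ is $\mathcal I^+$.

### 2.2 Identifiability

**(A0)** For each $\delta>0$, the quantity $E\{1\wedge|m(\theta^\top X)-m_0(U)|\}$ is bounded away from zero over $m\in\mathcal M_{\bar L}$ and $\theta\in\Theta$ with $|\theta-\theta_0|\ge\delta$.

For finite $\bar L$ this is ordinary identifiability of $\theta_0$, by the Arzelà–Ascoli theorem. For $\bar L=\infty$, suppose each $\theta^\top X$ is atomless and has an interval as its support. Then (A0) holds provided no $\theta\ne\theta_0$ admits a convex $m$ on the interior of that interval with $m(\theta^\top X)=m_0(U)$ a.s. Indeed, along a sequence violating (A0), take $\theta_j\to\theta$. Every subinterval contains points at which $m_j$ stays bounded, so a subsequence of $m_j$ converges locally uniformly to such an $m$.

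## 3 Convex LSE with or without a Lipschitz bound

We use the following assumptions.

**(A1)** $X$ is bounded and $E(\epsilon^2\mid X)\le\sigma^2<\infty$.

**(A2)** The law $\mu$ has support $[a,b]$ and a bounded density. It is doubling: $\mu(I)\le C\mu(I')$ for all adjacent intervals $I,I'\subset[a,b]$ of equal length.

**(A3)** $\mathcal I$ has rank $d-1$.

**(A4)** $h$ has finite $p$-variation for some $1\le p<2$. That is, $\sum_j|h(u_{j+1})-h(u_j)|^p$ is bounded over all partitions of $[a,b]$.

**(B)** If $\bar L=\infty$, there are points $x_a,x_b\in\mathbb R^d$ with $\theta_0^\top x_a=a$ and $\theta_0^\top x_b=b$ such that
$$W=\max\left\{\frac{|X-x_a|}{U-a},\ \frac{|X-x_b|}{b-U}\right\}$$
satisfies $EW^\kappa<\infty$ for some $\kappa>2$.

Assumption (A2) lets the density vanish to any polynomial order at finitely many points. Assumption (A4) covers functions of bounded variation and Hölder functions of exponent above $1/2$. Assumption (B) limits how much a small rotation of $\theta_0$ can reorder the extreme observations. It is void when $\bar L<\infty$.

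**Theorem 3.1.** *Under (A0)–(A4) and (B), $|\hat\theta-\theta_0|=O_p(n^{-1/2})$. Moreover, for some constant $c$,*
$$\frac1n\sum_{i=1}^n\{\hat m(\hat\theta^\top X_i)-m_0(U_i)\}^2=O_p(n^{-4/5}\log^c n).$$

## 4 Semiparametric inference

### 4.1 Efficiency

We require one of two further conditions.

**(E1)** $m_0$ is strictly convex on $[a,b]$.

**(E2)** $\hat L\ge L'$ for a constant $L'>L_0$, and $h$ is affine on every open subinterval of $[a,b]$ on which $m_0$ is affine and nonconstant.

**Theorem 4.1.** *Assume (A0)–(A4), (B), and either (E1) or (E2). Then*
$$\sqrt n(\hat\theta-\theta_0)=\mathcal I^+\frac1{\sqrt n}\sum_{i=1}^n\epsilon_iZ_i+o_p(1)\ \xrightarrow{d}\ N(0,\mathcal I^+\Sigma\,\mathcal I^+).$$
*If $E(\epsilon^2\mid X)\equiv\sigma^2$, the covariance is $\sigma^2\mathcal I^+$, the semiparametric bound of [14] and [12].*

**Remark (comparison with [12]).** Theorem 4.1 removes the finite bound $L$, strong convexity, smoothness of the link, and all error moments beyond the second. It also needs no error density and no regularity of $\theta\mapsto E(X\mid\theta^\top X)$.

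Two of our design assumptions are not formally implied by theirs. First, doubling replaces their condition $\mu(I)\ge c|I|^{1+\beta}$, in which $\beta<4$ is needed even for twice differentiable links. That restriction excludes the uniform law on a cube for generic $\theta_0$ when $d\ge5$, which we cover. Second, they state $1/2$-Hölder continuity of $h$, which (A4) just misses. Their Section S.10, however, treats $m_0'h$ as Hölder of exponent above $1/2$.

**Remark (a piecewise affine link).** Section S.4.3 of [12] simulates $m_0(u)=|u|$ with $X$ uniform on $[-1,1]^2$, $\theta_0=(1,1)/\sqrt2$ and $L=10$, and suggests a nonstandard limit. Here $h(u)=u\theta_0$, so (E2) holds and the limit is normal.

**Sketch of the proof.** With $v=\theta-\theta_0$, we compare $Q_{\hat L}(\theta)$ with the partially linear criterion
$$q(v)=\min_{m\in\mathcal M_{\hat L}}\sum_i\{Y_i-v^\top V_i-m(U_i)\}^2 .$$
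The residuals of this problem are nearly orthogonal to $g(U)$, so $q$ has the efficient minimizer (Lemma S.5). Clipping the slopes of $\hat m$ costs $o_p(n|v|^2)$ plus a power of $\log n$ (Lemma S.6). This gives the $\sqrt n$ rate up to logarithms. At that scale we translate the two steep ends of the fit so that they follow $x_a$ and $x_b$. The two criteria then agree up to $o_p(1)$ (Lemma S.7).

### 4.2 The boundary condition

**Corollary 4.2.** *Let $X$ have a positive Lipschitz density on a convex body $K$, and let $m_0$ be nonconstant on $[a,b]$. Suppose the support function of $K$ is twice differentiable at $\pm\theta_0$, as it is for almost every $\theta_0$. If $E(\epsilon^2\mid X)$ is bounded, then (A0)–(A4) and (B) hold with $\bar L=\infty$.*

For example, if $X$ is uniform on a ball, then $h$ is affine. Under homoscedastic errors, the tuning-free estimator then attains the efficient covariance for every such link.

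**Theorem 4.3.** *For each $\kappa<2$ there is a model with $d=2$, a smooth strongly convex link and errors independent of $X$, in which (A0)–(A4) hold and $EW^\kappa<\infty$, but the estimator with $\hat L\equiv\infty$ satisfies $\sqrt n|\hat\theta-\theta_0|\to\infty$ in probability.*

In this model every fixed finite $L\ge L_0$ gives an efficient estimator, by Theorem 4.1.

## 5 Discussion

Whether the Lipschitz bound can be discarded depends on the shape of the design at its two extremes in the direction $\theta_0$. We have not settled the critical case $\kappa=2$. We have also not identified the limit law when $m_0$ has a nonconstant affine piece on which $h$ is not affine. In that case Theorem 3.1 gives only the rate.

# Supplement

## S.1 Conventions and maximal inequalities

A function of the data is identified with the vector of its $n$ values. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the Euclidean inner product and norm, with no factor $1/n$. Inequalities between random quantities are asserted with probability tending to one. The notation $\lesssim$ hides a constant, and $\ell_n$ is a power of $\log n$ that may change from line to line.

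Write $v=\theta-\theta_0$ and $T^\theta=\theta^\top X$. A random link is *consistent* if it converges to $m_0$ in probability, uniformly on compact subsets of $(a,b)$. Put $L_1=L_0+1$ if $\bar L=\infty$, and $L_1=\bar L+1$ otherwise.

Repeated halving in (A2) gives constants $\alpha_1,\alpha_2>0$ such that, for intervals $I\subset J\subset[a,b]$,
$$(|I|/|J|)^{\alpha_1}\lesssim\mu(I)/\mu(J)\lesssim(|I|/|J|)^{\alpha_2}.\tag{1}$$
Let $N(I)=\#\{i:U_i\in I\}$. Bernstein's inequality on a grid of quantiles gives, simultaneously for all intervals,
$$\tfrac12n\mu(I)-C\log n\le N(I)\le2n\mu(I)+C\log n.\tag{2}$$

We use three published facts.

**(F1)** For a fixed Borel set $B$, $E\sup_H\big|\sum_i\epsilon_i1\{X_i\in H\cap B\}\big|^2\lesssim nP(X\in B)$, where $H$ ranges over half-spaces [15, Theorem 2.14.1].

**(F2)** Fix a bounded function $k$. The functions $\epsilon\,k(X)\chi(t^\top X)$, with $t\in\mathbb R^d$, $\chi$ monotone and $|\chi|\le C$, form a Donsker class, with or without the factor $\epsilon$. Indeed, they lie in a multiple of the closed symmetric convex hull of a VC class with a square integrable envelope [15, Theorems 2.5.2 and 2.6.9].

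**(F3)** Let $\mathrm{var}_s$ denote the $s$-variation seminorm. A square integrable martingale $(M_j)_{j\le n}$ started at zero satisfies $E\,\mathrm{var}_s(M)^2\le C_sEM_n^2$ for $s>2$ [13]. If $1/s+1/p>1$ and $M$ is the partial sum sequence of any numbers $\xi_j$, then $|\sum_j\xi_jf_j|\le C_{s,p}\mathrm{var}_s(M)\{\max_j|f_j|+\mathrm{var}_p(f)\}$ [16].

A *fit* is a least squares solution $m\in\mathcal M_{\hat L}$ on a univariate design, interpolated and extrapolated linearly. Its knots are design values other than the smallest and the largest. Its residual vector $r$ satisfies
$$\langle r,\chi\rangle\le0\quad\text{whenever }m+t\chi\in\mathcal M_{\hat L}\text{ for small }t>0.\tag{3}$$
At a knot $\tau$, the ramp rising from 0 at the preceding design value to 1 at $\tau$ is such a direction. So is the ramp falling from 0 at $\tau$ to $-1$ at the next design value, and so are constants. Hence
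$$\langle r,1\rangle=0,\qquad\langle r,1_{[\tau,\infty)}\rangle\le0\le\langle r,1_{(\tau,\infty)}\rangle.\tag{4}$$

**Lemma S.1.** *Let $\phi$ be convex and continuous on a compact interval $J$, with $M=\max_J\phi_->0$. There are an interval $I$ in the interior of $J$, with $|I|\ge|J|/12$, and a convex Lipschitz function $\chi$, with $|\chi|\le1$ and $\chi\phi\ge0$ on $J$, such that $|\phi|\ge M/12$ and $|\chi|\ge1/12$ on $I$. If $\phi$ is monotone, then $\chi$ is monotone in the same direction.*

*Proof.* Let $[t_1,t_2]$ be the closure of $\{\phi<0\}$, and let $t_*$ minimize $\phi$. Let $|J|\chi(t)$ be the maximum of $-|J|$, $t_1-t$ and $t-t_2$, omitting the term containing $t_j$ if $t_j$ is an endpoint of $J$. The points $t_1,t_*,t_2$ cut $J$ into at most four parts. Take $I$ to be the middle third of the longest. It is at distance at least $|J|/12$ from $t_1$ and $t_2$, which gives the bound on $|\chi|$. Comparing $\phi$ with the line through $(t_j,0)$ and $(t_*,-M)$ gives the bound on $|\phi|$. ∎

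**Lemma S.2.** *Let $e$ be $\epsilon$ or a coordinate of $Z$. Simultaneously for all convex $m$, with $\Delta=m-m_0$,*
$$|\langle e,\Delta(U)\rangle|\le\ell_nn^{1/10}\{\|\Delta(U)\|+n^{1/10}\}.$$

*Proof.* Cut $[a,b]$ into $O(n^{1/5})$ cells of length at most $n^{-1/5}$, inside each of which $m_0'$ varies by at most $n^{-1/5}$. The piecewise affine interpolant $\bar m$ of $m_0$ is within $n^{-2/5}$ of $m_0$. Thus $\langle e,(\bar m-m_0)(U)\rangle=O_p(n^{1/10})$, and $\phi=m-\bar m$ is convex on each cell $J$. A subscript $J$ restricts sums to that cell.

Order the observations in $J$ by $U$. Let $\Gamma_J$ be the maximum, over $k$, of $k^{-1/2}$ times the absolute sum of the first $k$ or the last $k$ values of $e$. Given the $U_i$, the $e_i$ are independent and centered, with bounded variances. Doob's inequality on dyadic ranges of $k$ gives $E\Gamma_J^2\lesssim\log n$.

The function $\phi_+$ is the sum of a nonincreasing and a nondecreasing nonnegative function with disjoint supports. Summation by parts and Cauchy–Schwarz give $|\langle e,\phi_+\rangle_J|\lesssim\Gamma_J\sqrt{\log n}\,\|\phi\|_J$. The level sets of $\phi_-$ are intervals, so $|\langle e,\phi_-\rangle_J|\le2M\Gamma_J\sqrt{N(J)}$ with $M=\max_J\phi_-$. If $n\mu(J)\ge\log^2n$, then Lemma S.1, (1) and (2) give $M\sqrt{N(J)}\lesssim\|\phi\|_J$.

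On the other cells use $|\langle e,\phi\rangle_J|\le\|e\|_J\|\phi\|_J$, where $E\|e\|_J^2\lesssim\log^2n$. Cauchy–Schwarz over the cells and Markov's inequality finish the proof. ∎

## S.2 Consistency and Lipschitz links

**Lemma S.3.** *If a random pair $(m,\theta)\in\mathcal M_{\bar L}\times\Theta$ satisfies $S(m,\theta)\le\|\epsilon\|^2+o_p(n)$, then $\theta\to\theta_0$ in probability and $m$ is consistent.*

*Proof.* Put $f=m(T^\theta)$ and $f_0=m_0(U)$. Then $\|f-f_0\|^2\le2\langle\epsilon,f-f_0\rangle+o_p(n)$, so $\|f\|=O_p(\sqrt n)$.

Let $f^M$ be $f$ clipped at $\pm M$. It is a sum of two bounded monotone functions of the index, so $\langle\epsilon,f^M-f_0\rangle=O_p(\sqrt n)$ by (F2). For any $K>0$,
$$|\langle\epsilon,f-f^M\rangle|\le K\|f\|^2/M+\|\epsilon1\{|\epsilon|>K\}\|\,\|f\|.$$
Taking $K$ and then $M$ large gives $\|f-f_0\|^2=o_p(n)$.

For large $M$ we have $1\wedge|f-f_0|=1\wedge|f^M-f_0|$, and these functions form a Glivenko–Cantelli class by (F2). Now (A0) gives $\theta\to\theta_0$. Every open subinterval of $(a,b)$ contains a positive fraction of the $T_i^\theta$, hence a point where $m-m_0=o_p(1)$. Convexity turns this into locally uniform convergence. ∎

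**Lemma S.4.** *Let $m\in\mathcal M_{L_1}$ be consistent and let $\theta\to\theta_0$ in probability. Put*
$$\Delta=m-m_0,\qquad e=m(T^\theta)-m(U)-v^\top V,\qquad R=\|\Delta(U)\|+\sqrt n|v|.$$

(i) *$\|e\|+|\langle\epsilon,e\rangle|=o_p(\sqrt n|v|)$.*

(ii) *$S(m,\theta)\ge\|\epsilon\|^2+cR^2-\ell_nn^{1/5}$ for a constant $c>0$.*

(iii) *If $R\le\ell_nn^{1/10}$, then $\|e\|\le\ell_nn^{11/30}|v|$ and*
$$S(m,\theta)=\|Y-v^\top V-m(U)\|^2+o_p(1+n|v|^2).$$

*Proof.* (i) We have
$$e_i=v^\top X_i\int_0^1\{m'(U_i+tv^\top X_i)-m_0'(U_i)\}\,dt.$$
Fix $y>0$. By consistency and convexity, the integrand is bounded in absolute value by $\omega_y(U_i)$, where
$$\omega_y(u)=m_0'(u+2y)-m_0'(u-2y)+y+2L_11\{u\notin[a+3y,b-3y]\}.$$
Since $E\omega_y(U)^2\to0$ as $y\to0$, the bound on $\|e\|$ follows from the law of large numbers. The bound on $\langle\epsilon,e\rangle$ follows from asymptotic equicontinuity in (F2).

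(ii) Write $S(m,\theta)-\|\epsilon\|^2=\|f\|^2-2\langle\epsilon,f\rangle$ with $f=\Delta(U)+v^\top V+e$. Expand
$$\|\Delta+v^\top V\|^2=\|\Delta+v^\top g\|^2+\|v^\top Z\|^2+2\langle v^\top Z,\Delta+v^\top g\rangle .$$
By (A3) and $\theta_0^\top v=-|v|^2/2$, we have $\|v^\top Z\|^2\gtrsim n|v|^2$. As $g$ is bounded, the first two terms together are $\gtrsim R^2$. The last term and $\langle\epsilon,f\rangle$ are at most $\ell_nn^{1/10}(R+n^{1/10})$ in absolute value, by Lemma S.2, part (i) and $E(Z\mid U)=0$. Finally, $\|e\|=o_p(R)$.

(iii) We have $|e_i|\lesssim|v|\{o_i+|\Delta'(U_i)|\}$, where $o_i$ is the increase of $m'$ on $[U_i-C|v|,U_i+C|v|]$. By (2), $\sum o_i^2\lesssim\sum o_i\le\ell_nn^{3/5}$.

Let $k=\lceil n^{11/15}\rceil$. By (2) and the bounded density, the order statistics satisfy $U_{(i+k)}-U_{(i)}\gtrsim k/n$. Hence
$$|\Delta'(U_{(i)})|\lesssim(n/k)|\Delta(U_{(i+k)})-\Delta(U_{(i)})|+o_i',$$
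where $o_i'$ is the increase of $m'+m_0'$ from $U_{(i)}$ to $U_{(i+k)}$. The $o_i'$ are bounded and sum to $O(k)$, and $|\Delta'|\le2L_1$ at the last $k$ points. Thus
$$\|\Delta'(U)\|^2\lesssim(n/k)^2\|\Delta(U)\|^2+k\le\ell_nn^{11/15}.$$
This bounds $\|e\|$ and gives $|\langle\Delta,e\rangle|\le\ell_nn^{14/30}|v|$. The two sums of squares differ by $\|e\|^2-2\langle\epsilon-\Delta-v^\top V,e\rangle$, so (i) completes the proof. ∎

## S.3 The partially linear criterion

Let $\tilde m_w$ be the fit attaining $q(w)$, with residual $r_w$. Note that $q(0)=Q_{\hat L}(\theta_0)$. For random $w$ with $|w|\le\ell_nn^{-2/5}$, taking $\chi=m_0-\tilde m_w$ in (3) and using Lemma S.2 gives
$$\|(\tilde m_w-m_0)(U)\|\le\ell_nn^{1/10},\qquad\langle Z,(\tilde m_w-m_0)(U)\rangle=o_p(\sqrt n).\tag{5}$$
In particular $\tilde m_w$ is consistent.

For two such vectors $v,w$, put $u=v-w$. Since $\langle r_w,\tilde m_v-\tilde m_w\rangle\le0$,
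$$q(v)\ge q(w)-2u^\top\langle r_w,V\rangle+\|u^\top V+\tilde m_v-\tilde m_w\|^2 .$$
Substituting $V=Z+g(U)$ in the last term and using (5) gives
$$q(v)\ge q(w)-2u^\top\langle r_w,V\rangle+\|u^\top Z\|^2-o_p(\sqrt n|u|).\tag{6}$$
If $w=O_p(n^{-1/2})$, then (5) and $E(ZV^\top)=\mathcal I$ also give
$$\langle r_w,V\rangle=\sum_i\epsilon_iZ_i-n\mathcal Iw+\langle r_w,g(U)\rangle+o_p(\sqrt n).\tag{7}$$

**Lemma S.5.** *If $w=O_p(n^{-1/2})$, then $\langle r_w,g(U)\rangle=O_p(\sqrt n)$. Under (E1) or (E2), it is $o_p(\sqrt n)$.*

*Proof.* We treat one coordinate of $g$. It has finite $p$-variation, because $m_0'$ is bounded and monotone. Write $r=r_w=\xi+\phi(U)$, where $\xi=\epsilon-w^\top V$ and $\phi=m_0-\tilde m_w$. With $\xi(I)=\sum_{U_i\in I}\xi_i$, define
$$A(J)=\sup_{I\subset J}|\xi(I)|,\qquad A_y=\sup_{|I|\le y}|\xi(I)|,\qquad\nu_s(J)=\sup\Big(\sum_k|\xi(I_k)|^s\Big)^{1/s}.$$
The last supremum is over disjoint intervals $I_k\subset J$.

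Fix $2<s_0<s$ with $1/s+1/p>1$. Applying (F3) conditionally on the covariates gives $\nu_{s_0}([a,b])=O_p(\sqrt n)$, since the term $w^\top V$ adds at most $Cn|w|$. By (F2) and (2), $A_y/\sqrt n\to0$ in probability as $n\to\infty$ and then $y\to0$. Also
$$\nu_s(J)^s\le A(J)^{s-s_0}\nu_{s_0}(J)^{s_0}.\tag{8}$$

*Step 1: splitting at the knots.* The knots of $\tilde m_w$ cut $[a,b]$ into closed *pieces* $J$. By (4), the unit weight of the observation at each knot can be divided between its two pieces so that the weighted inner products satisfy $\langle r,1\rangle_J=0$ for all $J$. The bounds above apply to weighted sums too, since these are convex combinations of sums that include or omit the endpoints.

Call a convex Lipschitz function $\chi$ on $J$ *admissible*, with one proviso: it must be nonincreasing if $\tilde m_w$ has slope $\hat L$ on $J$, and nondecreasing if that slope is $-\hat L$. Extend $\chi$ continuously by constants to the other pieces. The knots absorb any new concave kinks, so (3) applies. Therefore
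$$\langle r,\chi\rangle_J\le0,\qquad\text{and hence}\qquad\langle\phi,\chi\rangle_J\lesssim A(J)\sup_J|\chi|.\tag{9}$$
The second bound uses summation by parts, since $\chi$ has total variation at most $4\sup_J|\chi|$.

*Step 2: an $L_1$ bound.* Suppose $n\mu(J)\ge\log^2n$, and let $M=\max_J\phi_-$. The function $\phi$ is admissible on $J$ because $\hat L\ge L_0$. So the function $\chi$ of Lemma S.1 is admissible too. From (9), (1) and (2) we get $MN(J)\lesssim A(J)$. As $|\phi|\le\phi+2M$ and $\langle\phi,1\rangle_J=-\langle\xi,1\rangle_J$, it follows that $\langle|\phi|,1\rangle_J\lesssim A(J)$.

*Step 3: summing over pieces.* Let $c_J$ be a value of $g$ on $J$. Then $\langle r,g\rangle_J=\langle\xi+\phi,g-c_J\rangle_J$. By (F3), the $\xi$ term is $\lesssim\nu_s(J)\,\mathrm{var}_p(g;J)$. By Step 2, so is the $\phi$ term when $n\mu(J)\ge\log^2n$.

The other pieces have $N(J)\le\ell_n$. By Cauchy–Schwarz and (5), their $\phi$ terms total at most $\ell_nn^{1/10}$. Hölder's inequality now gives, for any family $\mathcal J$ of pieces,
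$$\sum_{J\in\mathcal J}|\langle r,g\rangle_J|\lesssim\Big(\sum_{J\in\mathcal J}\nu_s(J)^s\Big)^{1/s}+\ell_nn^{1/10}.$$
Since $\sum_J\nu_s(J)^s\le2\nu_s([a,b])^s$, the first claim follows. By (8), the pieces of length at most $y$ contribute $o_p(\sqrt n)$ as $n\to\infty$ and then $y\to0$.

*Step 4: long pieces.* Fix $y$, and let $y'<y/4$. There are at most $(b-a)/y$ pieces longer than $y$. For each of them, $m_0$ is affine on $J$ with its two end intervals of length $y'$ removed. To see this, take a fixed grid of mesh $y'/2$ in $(a,b)$. If $m_0$ is not affine between two grid points, then by consistency neither is $\tilde m_w$.

Under (E1) there are therefore no long pieces. Under (E2), consistency shows that the slope on a long piece lies in $(-\hat L,\hat L)$. All convex Lipschitz functions are then admissible, and $r$ is orthogonal on $J$ to affine functions.

Subtract from $g$ the affine function that agrees with it between the end intervals. The difference has bounded supremum and $p$-variation on $J$. By (F3),
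$$|\langle r,g\rangle_J|\lesssim\sum_E\{\nu_s(E)+\langle|\phi|,1_E\rangle_J\},$$
where $E$ runs over the two end intervals.

Let $E'$ be the corresponding end interval of length $2y'$. Let $\chi$ be the hinge function that vanishes off $E'$ and lies between 1 and 2 on $E$. Since $\phi+M\ge0$, the first inequality in (9) and Step 2 give
$$\langle|\phi|,1_E\rangle_J\le\langle\phi+M,\chi\rangle_J+MN(E)\lesssim A_{2y'}+A(J)\,y'/\mu(J).$$
For fixed $y$, $\mu(J)$ is bounded below. Let $n\to\infty$, then $y'\to0$, then $y\to0$, using (8) for $\nu_s(E)$. ∎

## S.4 The steep ends of the fit

Let $m$ be a consistent fit on the design $T=T^\theta$, where $\theta\to\theta_0$ in probability. Write
$$m=m_1+\psi_a+\psi_b,\qquad\psi_b(t)=\int_{-\infty}^t(m'-L_1)_+,\qquad\psi_a(t)=\int_t^\infty(-m'-L_1)_+ .$$
Consistency gives $|m'|<L_1$ on each compact subset of $(a,b)$. So $\psi_a$ and $\psi_b$ have disjoint supports, which contain $o_p(n)$ design points. The link $m_1$ belongs to $\mathcal M_{L_1}\cap\mathcal M_{\hat L}$, is consistent, and is bounded by a constant on the range of the indices. If $\bar L<\infty$, then $m=m_1$ and this section is not needed.

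By symmetry we treat $\psi=\psi_b$. If $\psi\ne0$, let $\tau$ be the knot at which it starts. Put
$$D=b-U,\qquad F(y)=P(D\le y),\qquad D^\theta=\theta^\top(x_b-X),\qquad y_\tau=\theta^\top x_b-\tau .$$
The definition of $W$ gives
$$|D^\theta-D|\le|v|\,WD.\tag{10}$$

Let $\delta$ and $\gamma<1$ be deterministic, with
$$\gamma\ge n^{-1}\log^2n,\qquad\gamma\ge C_0P\{W>1/(100\delta)\},$$
where $C_0$ is a large constant. Call an observation *good* if $W_i\le1/(100\delta)$. Define $y$ by $F(y)=\gamma$, and let $\mathcal B$ be the set of observations that are not good or have $D_i\le4y$. Then $E|\mathcal B|\lesssim n\gamma$.

**Lemma S.6.** *Let $m$ be fitted to the responses $m_0(T)+\epsilon+\zeta$, with residual $r$. Put $G=\|r+\psi(T)\|^2-\|r\|^2$. On the event that $|v|\le\delta$ and $\max_i|\zeta_i|\le C\delta$,*
$$\|\psi(T)\|^2\le G\le o_p(n)\,\delta^2+C\sum_{i\in\mathcal B}(1+\epsilon_i^2)+\ell_n .$$
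*This holds simultaneously for any $O(\log n)$ pairs $(\delta,\gamma)$, and does not use the moment condition in (B).*

*Proof.* Taking $\chi=-\psi$ in (3) gives $\langle r,\psi\rangle\ge0$, which is the first inequality.

By Bernstein's inequality, at most $2n\gamma/C_0$ observations are not good. For $C_0$ large, (1) and (2) then give the following fact.

($*$) If $y\le y'\le b-a$, each subinterval of $[0,y']$ of length at least $y'/10$ contains $\gtrsim nF(y')$ of the $D_i$ belonging to good observations.

We next show that every nonnegative nondecreasing function $\chi$ satisfies
$$\Big|\sum_{i\notin\mathcal B}\epsilon_i\chi(T_i)\Big|\le\ell_n\|\chi(T)\|.\tag{11}$$
Divide the observations outside $\mathcal B$ into the $O(\log n)$ blocks $2^ky<D_i\le2^{k+1}y$, $k\ge2$. Put $n_k=nF(2^{k+1}y)$. By (10), every good observation with $D_j\le2^{k-1}y$ has a larger index $T_j$ than each member of block $k$. By ($*$), there are $\gtrsim n_k$ such observations. So $\chi(T_i)\lesssim\|\chi(T)\|/\sqrt{n_k}$ on the block. By (F1) and Markov's inequality, all half-space sums of $\epsilon$ within the block are at most $\ell_n\sqrt{n_k}$, simultaneously in $k$ and $(\delta,\gamma)$. Integrating over the level sets of $\chi$ and summing over $k$ proves (11).

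*Case 1: $y_\tau\le2y$.* By (10), every observation with $T_i\ge\tau$ is in $\mathcal B$. For these observations, $r_i+\psi(T_i)=\epsilon_i+\zeta_i+(m_0-m_1)(T_i)$. Hence $G\lesssim\sum_{\mathcal B}(1+\epsilon_i^2)$.

*Case 2: $y_\tau>2y$.* Let $N_\tau$ be the number of observations with $T_i\ge\tau$. Then $N_\tau=o_p(n)$, and $N_\tau\lesssim nF(y_\tau)$ by (10) and (2). Let $\bar\psi$ be the mean of $\psi(T_i)$ over these observations, and put $\psi^\circ=\psi-\bar\psi1_{[\tau,\infty)}$.

Consider the good observations with $D_i\in[0.8y_\tau,0.9y_\tau]$, and those with $D_i\le0.5y_\tau$. By ($*$), each group has $\gtrsim N_\tau$ members. By (10), $T_i-\tau$ lies in $[0,0.21y_\tau]$ on the first group and exceeds $0.49y_\tau$ on the second. Since $\psi$ is convex and $\psi(\tau)=0$, each of its values on the second group is at least twice each of its values on the first. So either $\psi\le3\bar\psi/4$ on the whole first group, or $\psi\ge3\bar\psi/2$ on the whole second group. In either case,
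$$\|\psi\|^2=\|\psi^\circ\|^2+N_\tau\bar\psi^2\lesssim\|\psi^\circ\|^2.\tag{12}$$

By (4), $\langle r,\psi\rangle\le\langle r,\psi^\circ\rangle$. On $[\tau,\infty)$, both $m_1-m_0$ and $\psi$ are nondecreasing. Chebyshev's association inequality therefore gives $\langle m_1-m_0,\psi^\circ\rangle\ge0$. Consequently
$$0\le\langle r,\psi\rangle\le\langle\epsilon+\zeta,\psi^\circ\rangle-\|\psi^\circ\|^2 .$$
Use Cauchy–Schwarz for $\zeta$ and for the errors in $\mathcal B$. For the other errors, apply (11) to $\psi$ and to $\bar\psi1_{[\tau,\infty)}$, and then (12). This yields
$$\langle\epsilon+\zeta,\psi^\circ\rangle\le\Xi\|\psi^\circ\|,\qquad\Xi=C\delta\sqrt{N_\tau}+\Big(\sum_{\mathcal B}\epsilon_i^2\Big)^{1/2}+\ell_n .$$
Thus $\|\psi^\circ\|\le\Xi$, and $G=2\langle r,\psi\rangle+\|\psi\|^2\lesssim\Xi^2$. ∎

Now assume (B). Take $\gamma=\max(C\delta^\kappa,n^{-1}\log^2n)$ for the dyadic values $\delta\ge n^{-1/2}$ below a small constant. For fixed $\kappa_1\in(2,\kappa)$,
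$$E\sum_\delta\frac{\sum_{i\in\mathcal B}(1+\epsilon_i^2)}{n\delta^{\kappa_1}+\log^3n}=O(1).$$
Suppose $\hat\delta=o_p(1)$ is random, with $|v|\le\hat\delta$ and $\max_i|\zeta_i|\le C\hat\delta$. Apply Lemma S.6 at both ends, with the smallest dyadic $\delta\ge\hat\delta\vee n^{-1/2}$. We obtain
$$\|\psi_a(T)\|^2+\|\psi_b(T)\|^2\le\|r+\psi_a+\psi_b\|^2-\|r\|^2\le o_p(n\hat\delta^2)+\ell_n.\tag{13}$$

**Lemma S.7.** *Assume (B), and let $\theta$ be random with $|v|\le\ell_nn^{-1/2}$. Let $m$ be a consistent fit on the design $T^{\theta'}$, where $\theta'$ is $\theta$ or $\theta_0$. Suppose that*
$$\|(m_1-m_0)(U)\|\le\ell_nn^{1/10},\qquad\|\psi_a(T^{\theta'})\|+\|\psi_b(T^{\theta'})\|\le\ell_n .$$
*For $\vartheta\in\{\theta,\theta_0\}$, define*
$$m^\vartheta(t)=m_1(t)+\psi_a\big(t-(\vartheta-\theta')^\top x_a\big)+\psi_b\big(t-(\vartheta-\theta')^\top x_b\big).$$
*Then $m^{\theta'}=m$, both links belong to $\mathcal M_{\hat L}$, and*
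$$S(m^\theta,\theta)=\|Y-v^\top V-m^{\theta_0}(U)\|^2+o_p(1+n|v|^2).$$

*Proof.* The translations preserve convexity and the two extreme slopes, so both links are in $\mathcal M_{\hat L}$.

Put $\Psi(y)=\psi_b(\theta'^\top x_b-y)$ and $e_i^b=\Psi(D_i^\theta)-\Psi(D_i)$, and define $e^a$ in the same way. Let $\Delta$ and $e$ be as in Lemma S.4 for the link $m_1$. Put $\bar e=e+e^a+e^b$ and $\psi^0=(m^{\theta_0}-m_1)(U)$. The two sums of squares differ by
$$\|\bar e\|^2-2\langle\epsilon-\Delta-v^\top V-\psi^0,\bar e\rangle.\tag{14}$$

*Slopes of $\Psi$.* By (B), $\max_iW_i\le n^{1/\kappa}$. So (10) gives $|D_i^\theta/D_i-1|\le n^{-\iota}$ for all $i$ and some $\iota>0$. Define $y_0$ by $F(y_0)=n^{-1}\log^2n$.

The function $\Psi$ is convex, nonnegative and nonincreasing. For $y\ge y_0$, there are $\gtrsim nF(y)$ observations with $D_i^{\theta'}\le y/2$. Hence
$$|\Psi'(y)|\le\frac{2\Psi(y/2)}{y}\le\frac{\ell_n}{y\sqrt{nF(y)}}.$$

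The two smallest distances satisfy $D_{(2)}\le y_0$ and $F(D_{(2)})-F(D_{(1)})\ge1/(n\log n)$. By (1), $D_{(2)}-D_{(1)}\ge y_0/\ell_n$. The same bound then holds for the gap between the two largest values of $T^{\theta'}$. The steepest slope of $\psi_b$ is its slope across this gap, so $|\Psi'|\le\ell_n/y_0$ everywhere.

Combining the two slope bounds with (10) gives
$$|e_i^b|\le\ell_n|v|W_is_i,\qquad s_i=\{1+nF(D_i)\}^{-1/2}.$$
Since $F(D)$ is uniform on $[0,1]$, $E\sum_is_i^2=\log(1+n)$. Thus $\|e^b\|\le\ell_nn^{1/\kappa}|v|$. In particular $\|\psi^0\|\le\ell_n$.

*Support of $e^b$.* We claim that $F(b-\tau)\le n^{-1/4}$. Otherwise $b-\tau\gtrsim n^{-1/4}$, because the density is bounded. On $[\tau,b]$ we have $\Delta'\ge1$, so $|\Delta|\ge(b-\tau)/6$ on one of its outer thirds. By (1) and (2), that third contains $\gtrsim n^{3/4}$ observations. Then $\|\Delta(U)\|^2\gtrsim n^{1/4}$, contrary to the hypothesis.

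It follows that $e_i^b=0$ unless $F(D_i)\le Cn^{-1/4}$. Let $\kappa'=\kappa/(\kappa-1)<2$. By Hölder's inequality,
$$E\sum_i(1+|\epsilon_i|)W_is_i1\{F(D_i)\le Cn^{-1/4}\}\lesssim n\Big(\int_0^{Cn^{-1/4}}(nt)^{-\kappa'/2}dt\Big)^{1/\kappa'}\lesssim n^{\frac12-\frac14(\frac12-\frac1\kappa)}.$$
As $\Delta$ is bounded, $\langle\epsilon-\Delta,e^b\rangle=o_p(\sqrt n|v|)$. The same arguments apply to $e^a$.

Together with Lemma S.4 and its proof, we now have
$$\|\bar e\|\le\ell_n(n^{11/30}+n^{1/\kappa})|v|,\qquad\langle\epsilon-\Delta,\bar e\rangle=o_p(\sqrt n|v|).$$
Cauchy–Schwarz for the remaining terms shows that (14) is $o_p(1+n|v|^2)$. ∎

## S.5 Proofs of Theorems 3.1 and 4.1

Write $Q=Q_{\hat L}$ and $\hat v=\hat\theta-\theta_0$. When $\bar L<\infty$ the steep parts vanish, so (13) is trivial and Lemma S.4(iii) replaces Lemma S.7.

**Proof of Theorem 3.1.** We have
$$Q(\hat\theta)\le q(0)+o_p(1)\le\|\epsilon\|^2+o_p(1).$$
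By Lemma S.3, $\hat v=o_p(1)$ and $\hat m$ is consistent. Decompose $\hat m$ as in Section S.4. Apply (13) with $\zeta=m_0(U)-m_0(T^{\hat\theta})$ and $\hat\delta=|\hat v|$. This gives
$$S(m_1,\hat\theta)\le q(0)+o_p(n|\hat v|^2)+\ell_n.\tag{15}$$
Lemma S.4(ii) then yields $\|(m_1-m_0)(U)\|+\sqrt n|\hat v|\le\ell_nn^{1/10}$.

By (6) and (7) with $w=0$, and by Lemma S.5,
$$q(\hat v)\ge q(0)+cn|\hat v|^2-O_p(\sqrt n|\hat v|).\tag{16}$$
Lemma S.4(iii) gives $S(m_1,\hat\theta)\ge q(\hat v)-o_p(1+n|\hat v|^2)$. Combining this with (15) and (16) shows that $n|\hat v|^2\le\ell_n$.

By (13), the steep parts of $\hat m$ now have norm at most $\ell_n$. This proves the bound on the regression function. It also lets us apply Lemma S.7 with $\theta'=\theta=\hat\theta$, which gives
$$q(\hat v)\le Q(\hat\theta)+o_p(1+n|\hat v|^2).\tag{17}$$
Since $Q(\hat\theta)\le q(0)+o_p(1)$, (16) and (17) imply $\hat v=O_p(n^{-1/2})$. ∎

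**Proof of Theorem 4.1.** Put
$$w^*=n^{-1}\mathcal I^+\sum_i\epsilon_iZ_i,\qquad\theta^*=\frac{\theta_0+w^*}{|\theta_0+w^*|},\qquad v^*=\theta^*-\theta_0 .$$
Then $\theta^*\in\Theta$ with probability tending to one, and $v^*=w^*+O_p(1/n)$. By (7) and Lemma S.5, $\langle r_{v^*},V\rangle=o_p(\sqrt n)$.

Apply (13) to the fit $\tilde m_{v^*}$ on the design $U$, with $\zeta=-v^{*\top}V$ and $\hat\delta=|v^*|$. Its steep parts have norm at most $\ell_n$. In view of (5), Lemma S.7 applies with $\theta'=\theta_0$ and $\theta=\theta^*$. It gives $Q(\theta^*)\le q(v^*)+o_p(1)$. With (17),
$$q(\hat v)\le Q(\hat\theta)+o_p(1)\le Q(\theta^*)+o_p(1)\le q(v^*)+o_p(1).$$
Now (6), with $v=\hat v$ and $w=v^*$, shows that $\|(\hat v-v^*)^\top Z\|^2=o_p(1)$. Also $\theta_0^\top(\hat v-v^*)=O_p(1/n)$. By (A3), $\hat v-v^*=o_p(n^{-1/2})$. The central limit theorem completes the proof. ∎

## S.6 Proofs of the results in Section 4.2

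**Proof of Corollary 4.2.** The almost everywhere statement is Alexandrov's theorem, applied to the positively homogeneous support function $s_K$. Put $x_b=\nabla s_K(\theta_0)$ and $x_a=\nabla s_K(-\theta_0)$.

Since $s_K$ is Lipschitz and twice differentiable at $\theta_0$, we have $s_K(\theta_0+t)\le b+t^\top x_b+C|t|^2$ for all $t\in\mathbb R^d$. For $x\in K$ this gives $t^\top(x-x_b)\le b-\theta_0^\top x+C|t|^2$. Optimizing over $t$,
$$|x-x_b|^2\le4C(b-\theta_0^\top x).\tag{18}$$
The same holds at $x_a$. Hence $F(y)\lesssim y^{(d+1)/2}$ and $P(W>t)\lesssim t^{-(d+1)}$, which proves (B).

The density of $U$ is comparable to the volume of the slice $K_u=\{x\in K:\theta_0^\top x=u\}$. By Brunn's theorem, this volume is the $(d-1)$st power of a concave function. This proves (A2).

The conditional covariance of $X$ has rank $d-1$ on each interior slice, and $m_0'(U)\ne0$ with positive probability. This proves (A3).

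Suppose $m(\theta^\top x)=m_0(\theta_0^\top x)$ on the interior of $K$. Differentiating at a point where $m_0'\ne0$ gives $\theta=\pm\theta_0$, and so $\theta=\theta_0$. By Section 2.2, (A0) holds.

For (A4), take $(a+b)/2\le u<u'<b$ with $\eta=(u'-u)/(b-u)$ small. The homothety with center $x_b$ and ratio $1-\eta$ maps $K_u$ into $K_{u'}$. A homothety with center $x_a$ shows that $\mathrm{vol}(K_{u'})\le(1+C\eta)\,\mathrm{vol}(K_u)$. The density of $X$ is positive and Lipschitz. So the conditional law on $K_{u'}$ is within total variation distance $O(\eta)$ of the image of the conditional law on $K_u$ under the first homothety.

By (18), $|h(u')-h(u)|\lesssim\eta\sqrt{b-u}$. Thus $|h'(u)|\lesssim(b-u)^{-1/2}$ on the upper half of $[a,b]$, and the lower half is symmetric. So $h$ has bounded variation. ∎

**Proof of Theorem 4.3.** Choose $\kappa_0$ with $\max(\kappa,1)<\kappa_0<2$, and put $k=\kappa_0/(\kappa_0-1)$. Let $U$ be uniform on $[-1,1]$, and let
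$$X=\big(U,\ \pm(1-|U|)^{1/k}\big),$$
with an independent fair sign. Thus $X$ lies on the strictly convex curve $|u|+|z|^k=1$. Take $\theta_0=(1,0)$ and $m_0(u)=e^u$ on $[-1,1]$, extended affinely. Let $\epsilon$ be independent of $X$ and have Student's distribution with $\nu>2$ degrees of freedom. Choose $\nu$ so close to 2 that
$$\beta:=\frac2\nu\Big(1-\frac{2\kappa_0}5\Big)>\max\Big(\frac15,\ 1-\frac{\kappa_0}2\Big).$$

Here $h(u)=(u,0)$, and (A1)–(A4) are immediate. For (A0), note that the line $\theta^\top x=0$ meets the curve at two points $\pm(u,z)$. An identity $m(\theta^\top X)=m_0(U)$ forces $e^u=e^{-u}$, and so $\theta=\theta_0$. With $x_a=(-1,0)$ and $x_b=(1,0)$, we have $W\asymp(1-|U|)^{-1/\kappa_0}$. Thus $P(W>t)\asymp t^{-\kappa_0}$ and $EW^\kappa<\infty$.

The number of observations with $1-U_i\le n^{-2\kappa_0/5}$ is of order $n^{1-2\kappa_0/5}$. One of them therefore has $\epsilon_i>0$ and $\epsilon_i^2\ge n^\beta/\log n$. Let $\theta$ be the outer unit normal to the curve at this $X_i$. Then $|\theta-\theta_0|\lesssim n^{-2/5}$, and $T_i^\theta$ is strictly the largest index value.

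By Lemma S.4(i), $S(m_0,\theta)\le\|\epsilon\|^2+O_p(n^{1/5})$. Adding a hinge to $m_0$ fits $Y_i$ exactly and changes no other fitted value. Hence
$$Q_\infty(\hat\theta)\le\|\epsilon\|^2-n^\beta/(2\log n).\tag{19}$$

Now let $\delta=n^{-1/2}\log n$. Put $\theta'=\hat\theta$ if $|\hat\theta-\theta_0|\le\delta$, and $\theta'=\theta_0$ otherwise. The fit at $\theta'$ is consistent by Lemma S.3. By Lemma S.6 with $\gamma\asymp\delta^{\kappa_0}$, removing its steep parts costs at most $\ell_nn^{1-\kappa_0/2}$. Lemma S.4(ii) then gives
$$Q_\infty(\theta')\ge\|\epsilon\|^2-\ell_n\big(n^{1/5}+n^{1-\kappa_0/2}\big).$$
By the choice of $\beta$, this contradicts (19) whenever $\theta'=\hat\theta$. Therefore $P(|\hat\theta-\theta_0|\le n^{-1/2}\log n)\to0$. ∎
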